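# The maximum energy dissipation of vibro-impact dampers with dry friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response with two symmetric impacts per period is commonly regarded as the most dissipative regime of a vibro-impact nonlinear energy sink (VI-NES). Existing formulas, however, evaluate only that response and exclude sticking. Here, the largest mean power that a VI-NES can dissipate in a harmonically moving cavity is determined exactly, over all cavity lengths and all motions, for every friction level and every restitution coefficient $0<r<1$. The maximum is attained by a symmetric periodic orbit. This orbit slides between impacts for weak friction, sticks after each impact for stronger friction, and has no impacts beyond an explicit friction level. Whenever it has impacts, it is asymptotically stable. The maximum decreases strictly with friction. The bound extends, with an error estimate, to transient and modulated responses of the coupled system, and it is sharp for small mass ratios. For an undamped structure at resonance, the least possible response is also found at finite mass ratio.

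**Keywords:** nonlinear energy sink, friction, impact map, stick-slip, storage function, performance limit.

## 1 Introduction

This paper determines how much energy a vibro-impact nonlinear energy sink with dry friction can dissipate, without assuming any impact pattern. The resulting limit holds for periodic, chaotic, sticking and chattering motions alike. The cavity length and the motion that attain it are identified.

A VI-NES is a small mass that moves in a cavity of a vibrating structure and loses energy in collisions with the walls. Its periodic motions have been studied by piecing together exact solutions, without friction [3] and with friction [4]. Multiple scales analysis describes the symmetric motion with two impacts per period (2-IPP) by a slow invariant manifold (SIM) [5], and design rules are given in [6, 7].

The closest work is that of Youssef, Karoui and Leine [1]. They derive the SIM with friction and its stability interval, assuming that the absorber never sticks. They treat this regime as the optimal one and find that friction enhances dissipation at low amplitudes. Other prescribed impact sequences are computed in [2], and orbits with sticking are considered in [8, 9]. The effect of friction on performance has also been examined in parameter studies [10, 11], where adverse effects have been reported.

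The available performance bounds are of a different kind. Cunha [12] bounds the impulse within the class of motions with one impact per period. Tophøj and Grathwol [13] bound the damping of a general mass damper in proportion to its stroke, which gives no limit when the cavity length is free. None of these works compares the 2-IPP response with all other motions.

The present study makes this comparison. Let $f$ be the ratio of the friction force to the amplitude of the inertial force on the absorber, and let $R=(1-r)/(1+r)$. The largest normalized mean power $P(r,f)$ is shown to be the maximum of an explicit function of one variable. For weak and moderate friction,

$$
P(r,f)=\frac2\pi\left[\frac{\cos\psi\,(\cos\psi-\pi f/2)}{R}+f\sin\psi\right],\qquad 2\sin\psi-\frac{\pi f}{2}\tan\psi=Rf .
$$

For stronger friction, the optimal orbit sticks and lies outside the theory of [1]. The value $P(r,0)=2/(\pi R)$ is the maximum along the known frictionless SIM. The proof borrows storage functions from Willems [14] and their construction by a fixed-point argument from ergodic optimization [15]. Maximizing the dissipation of a damper by optimal control has been considered in [16].

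Section 2 introduces the model. Section 3 derives an inequality valid for every motion. Section 4 identifies the optimal orbit and proves its stability. Section 5 treats the effect of friction and the coupled system, and Section 6 concludes. All results are analytical.

## 2 Model description

The model is that of [1], except that lengths are measured in a fixed unit, so that the half-length $b$ of the cavity remains a design variable. Let $q_1$ and $q_2$ be the displacements of the structure and the absorber, and let $\epsilon$ be the mass ratio. With $v=q_1+\epsilon q_2$ and $w=q_1-q_2$, the equations in dimensionless time $\tau$ are

$$
v''=-q_1-\epsilon\lambda q_1'+\epsilon G\sin\Omega\tau,\qquad q_1=\frac{v+\epsilon w}{1+\epsilon}, \tag{1}
$$

$$
|w|<b:\quad w''\in v''-(1+\epsilon)\mu\tilde g\operatorname{Sign}(w'),\qquad\quad |w|=b:\quad w'^+=-r\,w'^- . \tag{2}
$$

Here $\lambda\ge0$ is the damping parameter, $\mu\tilde g\ge 0$ is the friction level and $0<r<1$. The velocity $v'$ is continuous, and $w'$ has locally bounded variation. Sticking, persistent wall contact and accumulations of impacts are all allowed. By the energy balance of (2), friction and impacts dissipate the energy

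$$
\mathcal E(T)=\frac{\epsilon}{1+\epsilon}\left(\int_0^T w'v''\,d\tau-\Big[\tfrac12w'^2\Big]_0^T\right). \tag{3}
$$

**The simplified model.** As in [1, 2], the motion $v=C\sin\Omega\tau$ is first prescribed. Put

$$
s=\Omega\tau,\qquad y=-\frac{w'}{C\Omega},\qquad \beta=\frac bC,\qquad f=\frac{(1+\epsilon)\mu\tilde g}{C\Omega^2},\qquad h=\frac{\pi f}2 .
$$

A dot denotes $d/ds$. By (3), the mean dissipated power is at most $\epsilon C^2\Omega^3/(1+\epsilon)$ times

$$
D[y]=\limsup_{n\to\infty}\frac1{n\pi}\int_0^{n\pi}y\sin s\,ds,
$$

with equality for bounded $y$.

**The class of motions.** A *motion* is a right-continuous function $y$ of locally bounded variation with two properties:

- **(M1)** Every jump has the form $y^+=-\hat r\,y^-$ for some $\hat r\in[0,r]$.
- **(M2)** On every open interval where $y$ is continuous and nonzero, it is locally absolutely continuous and $\dot y=\sin s-f\operatorname{sign}y+\eta(s)$.

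The locally integrable term $\eta$ represents a non-harmonic part of the cavity acceleration. It is zero unless it appears explicitly. Every solution of (2) gives a motion, whatever the cavity length. Unequal or velocity-dependent restitution coefficients not exceeding $r$ are also covered.

## 3 Storage function method

### 3.1 The elementary half cycle

Define

$$
a(s)=1-\cos s+fs,\qquad c(s)=1-\cos s-fs,
$$

$$
\varphi(\psi)=-ra(\psi)-c(\psi)=(1+r)(Rf\psi-1+\cos\psi).
$$

For $z\ge0$, a phase $\psi\in[0,\pi]$ is called *feasible* if $\zeta:=z-a(\psi)\ge0$. With $\xi:=r\zeta-c(\psi)=rz+\varphi(\psi)$, set

$$
Y_{z,\psi}(s)=\begin{cases}a(s)-z,&0\le s<\psi,\\[2pt] c(s)+\max\{\xi,\,-\min_{[\psi,s]}c\},&\psi\le s\le\pi .\end{cases} \tag{4}
$$

The absorber starts with velocity $-z$ and has an impact at $\psi$ with approach speed $\zeta$. It then follows $\dot y=\sin s-f$, but rests whenever this equation would make $y$ negative. It can rest only where $\sin s\le f$, in agreement with Coulomb's law. The final speed and the absorbed work are

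$$
F(z,\psi)=Y_{z,\psi}(\pi),\qquad \rho(z,\psi)=\int_0^\pi Y_{z,\psi}\sin s\,ds .
$$

For $f<1$, let

$$
\alpha=\arcsin f,\qquad \psi_0=\arcsin(Rf),\qquad \nu=-c(\alpha),\qquad z_s=\max\{0,\ \nu+c(\pi)\}.
$$

Note that $0\le\nu\le f\alpha$ and $c(\pi)=2-\pi f$. One has $z_s>0$ exactly for $f<f_0$, where $f_0\approx0.7246$ solves $1+\cos\alpha=f(\pi-\alpha)$. The function $c$ decreases on $[0,\alpha]$, increases on $[\alpha,\pi-\alpha]$ and then decreases. Also, $\varphi=-(1-r)c-2r(1-\cos\psi)$. For $\psi\le\alpha$, it follows that

$$
F(z,\psi)=\max\{z_s,\ rz+\varphi(\psi)+c(\pi)\},\qquad \varphi(\psi)\le(1-r)\nu . \tag{5}
$$

The equation $F(z,\psi)=z$ then has the unique solution

$$
z(\psi)=\max\left\{z_s,\ \frac{\varphi(\psi)+2-\pi f}{1-r}\right\}.
$$

If $\psi$ is feasible for $z(\psi)$, extend (4) by $y(s+\pi)=-y(s)$. Since $y\ge0$ on $[\psi,\psi+\pi)$, the relative displacement is monotone there. The extension is therefore a solution of the simplified model, without wall penetration, for the cavity

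$$
2\beta=\int_\psi^{\psi+\pi}y\,ds . \tag{6}
$$

The best of these *symmetric orbits* with $\psi\le\psi_0$ has the mean power

$$
P(r,f):=\frac1\pi\max\big\{\rho(z(\psi),\psi):\ 0\le\psi\le\psi_0,\ a(\psi)\le z(\psi)\big\}. \tag{7}
$$

For $f\ge1$, set $P=0$. The aim is to show that no motion exceeds $P$.

### 3.2 Determination of the storage function

Let $L=2r/(1-r)$. Let $\mathcal K$ be the set of convex, nondecreasing, $L$-Lipschitz functions $W$ on $[0,\infty)$ with $W(0)=0$. This set is convex, and it is compact under locally uniform convergence. For $W\in\mathcal K$, define

$$
J(z,\psi)=\rho(z,\psi)+W(F(z,\psi))=-\int_0^\psi(z-a)\sin s\,ds+\Phi_\psi(\xi), \tag{8}
$$

where $\Phi_\psi(\xi)=\int_\psi^\pi Y\sin s\,ds+W(Y(\pi))$. By (4), $\Phi_\psi$ is convex and nondecreasing, with slopes at most $2+L$. Hence $J$ is convex in $z$, with slopes at most $r(2+L)=L$.

Let $\mathcal TW(z)$ be the maximum of $J(z,\psi)$ over the feasible phases. It is continuous in $z$, and

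$$
\mathcal TW(z)\ge J(z,0)\ge J(0,0)=\mathcal TW(0)\ge 0. \tag{9}
$$

If $z>0$ and $\zeta=0$, then $Y_{z,\psi}\le Y_{0,0}$, with strict inequality on $[0,\psi)$. Thus $J(z,\psi)<J(0,0)$. Consequently, **every maximizer at $z>0$ has $\zeta>0$**, and it remains feasible for nearby $z$.

Near each $z>0$, the function $\mathcal TW$ is therefore touched from below by a convex function $J(\cdot,\psi)$. A continuous function with a local supporting line at every interior point is convex. So $\mathcal TW$ is convex with slopes at most $L$, and by (9) it is nondecreasing.

The map $W\mapsto\mathcal TW-\mathcal TW(0)$ thus sends $\mathcal K$ continuously into itself. The Schauder–Tychonoff theorem gives $W\in\mathcal K$ and $p\ge0$ such that

$$
p+W(z)=\max_{\psi\ \mathrm{feasible}}\big\{\rho(z,\psi)+W(F(z,\psi))\big\}\qquad\text{for all }z\ge0 . \tag{10}
$$

This $W$ is fixed from now on, and "maximizer" refers to (10).

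### 3.3 The dissipation inequality

Let $N(y)=\max\{y,-y/r\}$ and $K=2/r+2/R$. For a motion $y$, put $z=N(-y(0))$ and $E=\int_0^\pi|\eta|\,ds$. It will be shown that

$$
\int_0^\pi y\sin s\,ds+W\big(N(y(\pi))\big)\le p+W(z)+KE. \tag{11}
$$

**• Case 1: $y<0$ on $[0,\pi]$.** By (M1), there is no jump. With $\zeta=-y(\pi)$, (M2) gives $y\le-\zeta+E$, and in particular $\zeta\le z+E$. Moreover, $W(\zeta/r)\le W(\zeta)+2\zeta$. The left side of (11) is therefore at most $W(\zeta)+2E\le W(z)+(2+L)E$, which proves (11).

**• Case 2: $y\ge0$ somewhere on $[0,\pi]$.** Let $\psi$ be the first such instant. Put $\zeta=-y^-(\psi)$ if $\psi>0$, and $\zeta=z$ if $\psi=0$. In both cases, $0\le y(\psi)\le r\zeta$. Set $\tilde z=\zeta+a(\psi)$. There is no jump before $\psi$, so

$$
|\tilde z-z|\le E,\qquad y\le Y_{\tilde z,\psi}+E\quad\text{on }[0,\psi).
$$

By (M1), $N(y)$ does not increase at a jump. Wherever (M2) applies,

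$$
\frac{d}{ds}N(y)\le\dot c+\frac{|\eta|}r .
$$

For $y>0$ this is immediate. For $y<0$ it follows from $-(\sin s+f)/r\le\sin s-f$.

Integrate this inequality up to $s$, starting from the last zero of $y$ in $[\psi,s]$, or from $\psi$ if there is none. Beyond that starting point the jumps are locally finite, because each has size at least $|y^-|$ and $y^-=0$ implies $y^+=0$. Comparison with (4) gives

$$
y\le N(y)\le Y_{\tilde z,\psi}+E/r\quad\text{on }[\psi,\pi].
$$

The left side of (11) is thus at most $J(\tilde z,\psi)+(2+L)E/r$. By (10), $J(\tilde z,\psi)\le p+W(z)+LE$. Since $(2+L)/r+L=K$, this proves (11).

The function $-y(s+\pi)$ is again a motion, so (11) can be summed over consecutive half cycles. The storage terms telescope, and every motion satisfies

$$
\int_0^{n\pi}y\sin s\,ds\le np+\frac{2|y(0)|}{1-r}+K\int_0^{n\pi}|\eta|\,ds . \tag{12}
$$

## 4 Optimal orbit and stability analysis

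It remains to prove that $p=\pi P$. The difficulty is that the best sequence of half cycles might vary its impact phase, or alternate between sticking and sliding.

### 4.1 The optimal impact phase

Let $f<f_0$ and $z>0$, and assume that $f\le2/\pi$ or $z\le\nu$.

Every feasible $\psi>\psi_0$ satisfies $\varphi(\psi)\le\varphi(\psi_0)$. Indeed, $\varphi'=(1+r)(Rf-\sin\psi)$ is negative on $(\psi_0,\pi-\psi_0)$ and nonnegative elsewhere. If $f\le2/\pi$, then $\varphi(\pi)\le0\le\varphi(\psi_0)$. If $z\le\nu$, feasibility forces $\psi\le\alpha$. It follows that $Y_{z,\psi}\le Y_{z,\psi_0}$, strictly on $(\psi_0,\psi)$. Hence **every maximizer lies in $[0,\psi_0]$**.

Now let $f>0$, let $\psi$ be a maximizer, and let $\Lambda$ be any subgradient of $\Phi_\psi$ at $\xi$. Since $Y(\psi)=r\zeta>0$, one has $\Lambda>0$. For the same reason, for $(\hat\psi,\hat\xi)$ near $(\psi,\xi)$,

$$
\Phi_{\hat\psi}(\hat\xi)=\Phi_\psi(\hat\xi)-\int_\psi^{\hat\psi}(c+\hat\xi)\sin s\,ds .
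$$

Inserting this in (8) yields

$$
J(z,\psi+\delta)-J(z,\psi)\ge(1+r)\big[\Lambda(Rf-\sin\psi)-\zeta\sin\psi\big]\delta+o(\delta).
$$

The bracket is positive if $\psi=0$. Therefore $\psi>0$, and the bracket vanishes:

$$
\zeta\sin\psi=\Lambda(Rf-\sin\psi),\qquad\text{equivalently}\qquad Rf-\sin\psi=\frac{Rf\,\zeta}{\zeta+\Lambda}. \tag{13}
$$

This equation determines $\Lambda$, so $\Phi_\psi$ is differentiable at $\xi$. At $\nu$, the slope of $\Phi_\psi$ jumps from $\cos\psi-\cos\alpha$ to at least $1+\cos\psi$. Thus $\xi\ne\nu$, and two types of maximizer remain.

- **Sticking ($\xi<\nu$).** The absorber rests on an interval $[s_1,\alpha]$ with $\psi<s_1<\alpha$. Here $F=z_s$ and $\Lambda=\cos\psi-\cos s_1$.
- **Sliding ($\xi>\nu$).** Here $Y>0$ on $[\psi,\pi]$, the function $W$ is differentiable at $F$, and $\Lambda=1+\cos\psi+W'(F)$.

In either case, varying $z$ at fixed $\psi$ in (10) shows that

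$$
\chi:=r\Lambda-(1-\cos\psi) \tag{14}
$$

is a subgradient of $W$ at $z$.

### 4.2 Separation of sticking and sliding

Let $0<f<2/\pi$, so that $\cos\alpha>0.77$, and let $0<z\le2/(1-r)$. Put $\kappa=r(1-\cos\alpha)$. A sticking maximizer has $\Lambda<1-\cos\alpha$, and hence $\chi<\kappa$. A sliding maximizer has $\chi>\kappa$, as the following two cases show.

**• Case 1: $R(1+\cos\alpha)\le1$.** Then $r\ge\cos\alpha/(2+\cos\alpha)>1/4$. Since $\Lambda\ge1+\cos\psi$,

$$
\chi-\kappa\ge r(\cos\psi+\cos\alpha)-(1-\cos\psi)>\tfrac{1.54}4-0.23>0 .
$$

**• Case 2: $R(1+\cos\alpha)>1$.** Since $Y_{0,0}$ vanishes on $[0,\alpha]$, one has $J(0,0)=\Phi_\psi(-c(\psi))$. The interval $[-c(\psi),\xi]$ has length $r\zeta$, and the slope of $\Phi_\psi$ on it is at most $\Lambda$. Its initial part $[-c(\psi),\nu]$ has length

$$
\ell=\int_\psi^\alpha(f-\sin s)\,ds .
$$

On that part, the slope is at most $\cos\psi-\cos\alpha\le\Lambda-(1+\cos\alpha)$. Equations (8) and (9) give

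$$
0\le J(z,\psi)-J(0,0)\le-\zeta(1-\cos\psi)+\Lambda r\zeta-(1+\cos\alpha)\ell ,
$$

so $\chi\ge(1+\cos\alpha)\ell/\zeta$. Inserting a factor $\cos s$ in the integral for $\ell$ and using (13) yields

$$
\ell\ge\frac{(f-\sin\psi)^2}2=\frac{f^2}2\left(1-R+\frac{R\zeta}{\zeta+\Lambda}\right)^2\ge\frac{2R(1-R)f^2\zeta}{\zeta+\Lambda}.
$$

Both $\zeta$ and $\Lambda$ are at most $2/(1-r)$, and $1-R=2r/(1+r)$. Hence $\ell/\zeta\ge rR^2f^2$, and

$$
\chi\ge R^2(1+\cos\alpha)^2\,\kappa>\kappa .
$$

Since $W$ is convex, a sliding maximizer at one value of $z$ excludes sticking maximizers at all larger values up to $2/(1-r)$.

### 4.3 Periodicity of the optimal motion

A pair $(z,\psi)$ is now constructed in which $\psi\le\psi_0$ is a maximizer and $F(z,\psi)=z$. Three ranges are immediate.

- For $f\ge f_0$, including $f\ge 1$, take $z=\psi=0$. This phase is the only feasible one.
- For $f=0$, the maximizer is $\psi=0$. Take $z=2/(1-r)$.
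- For $2/\pi\le f<f_0$, take $z=z_s\le\nu$. By (5), $\xi\le\nu$. Every maximizer therefore sticks, and $F=z_s$.

Let $0<f<2/\pi$. By (5), maximizers map $I=[z_s,2/(1-r)]$ into itself. If some maximizer at $z_s$ sticks, it gives the required pair. Otherwise, by Section 4.2, all maximizers on $I$ are sliding.

In that case, iterate maximizers from any point of $I$. The set of pairs consisting of a point of $I$ and one of its maximizers is compact. A limit of shifts of the iteration therefore gives a sequence $(z_k,\psi_k)$, $k\in\mathbb Z$, of such pairs with $z_{k+1}=F(z_k,\psi_k)$. By Section 4.1, $\chi_k=W'(z_k)$ exists, and

$$
z_{k+1}=rz_k+\varphi(\psi_k)+c(\pi),\qquad \chi_k=r\chi_{k+1}+(1+r)\cos\psi_k-(1-r). \tag{15}
$$

Let $\Delta=\sup_{j,k}|\psi_j-\psi_k|$. On $[0,\psi_0]$, both $\varphi$ and $(1+r)\cos\psi$ have Lipschitz constant $(1-r)f$. Since the sequences are bounded, (15) implies

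$$
|z_j-z_k|\le f\Delta,\qquad|\chi_j-\chi_k|\le f\Delta .
$$

Condition (13) reads $H(\psi_k;z_k,\chi_{k+1})=0$, where

$$
H(\psi;z,\chi)=(z-a(\psi))\sin\psi-(1+\cos\psi+\chi)(Rf-\sin\psi).
$$

For feasible $\psi\le\psi_0$ and $\chi\ge0$,

$$
\partial_\psi H=(\zeta+1+\cos\psi+\chi)\cos\psi-(\sin\psi+f)\sin\psi+(Rf-\sin\psi)\sin\psi\ \ge\ H_0,
$$

with $H_0:=(1+\cos\alpha)\cos\alpha-2f^2$. If $\psi_j>\psi_k$, all intermediate phases are feasible for $z_j$. Therefore

$$
\begin{aligned}
H_0(\psi_j-\psi_k)&\le H(\psi_j;z_j,\chi_{j+1})-H(\psi_k;z_j,\chi_{j+1})\\
&=H(\psi_k;z_k,\chi_{k+1})-H(\psi_k;z_j,\chi_{j+1})\le Rf\cdot f\Delta .
\end{aligned}
$$

Thus $(H_0-f^2)\Delta\le0$. Since $(1+\cos\alpha)\cos\alpha>1.36$ and $3f^2<1.22$, it follows that $\Delta=0$. The sequence is constant and gives the required pair.

For this pair, (10) reduces to $p=\rho(z,\psi)$. For every other symmetric orbit, (10) gives $\rho\le p$. Hence $p=\pi P$, and (12) yields the main result.

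> **Result 1.** Let $0<r<1$ and $f\ge0$. Every motion, in a cavity of any length, satisfies $D[y]\le P(r,f)$. For $f<1$, equality is attained by a symmetric orbit maximizing (7), in the cavity (6). For $f<f_0$, this orbit has exactly two impacts per period, and for $2/\pi\le f<f_0$ it sticks after each of them. For $f_0\le f<1$, it is a stick-slip motion without impacts.

### 4.4 Closed form in the sliding regime

On a sliding symmetric orbit, $F=z$ gives $\zeta=2(\cos\psi-h)/(1-r)$. With $B=(1+r)\zeta/2$, this relation and (6) become

$$
\cos\psi=RB+h,\qquad\sin\psi=\beta-\frac\pi2B . \tag{16}
$$

These are the equations of the SIM of [1], scaled by the amplitude. Adding the impact and friction losses gives

$$
\rho=\tfrac12(1-r^2)\zeta^2+2\beta f=2B\cos\psi+2f\sin\psi . \tag{17}
$$

On the optimal orbit, (15) gives $\Lambda=2\cos\psi/(1-r)$. Equations (13) and (17) then yield

$$
P(r,f)=\frac2\pi\left[\frac{\cos\psi(\cos\psi-h)}R+f\sin\psi\right],\qquad 2\sin\psi-h\tan\psi=Rf, \tag{18}
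$$

with the optimal cavity

$$
\beta=\sin\psi+\frac{\pi}{2R}(\cos\psi-h).
$$

The relevant $\psi$ is the smallest nonnegative root in (18). Indeed, $2\sin\psi-h\tan\psi$ is concave, and its derivative is positive at the optimum because $\cos\psi>h$ and $2\cos^2\psi>1$.

Since $\xi\ge rz_s$ and $\xi\ne\nu$, the optimum is sliding whenever $rz_s\ge\nu$, that is,

$$
r(2-\pi f)\ge(1-r)(f\alpha-1+\cos\alpha).
$$

For the value $r=0.76$ used in [1], this includes all $f\le0.61$.

### 4.5 Linear stability

Bars denote quantities at the next impact, after reflection. The cavity length is kept fixed.

**• Case 1: sliding orbit.** Consecutive impacts are related by

$$
\int_\psi^{\pi+\bar\psi}(\xi+c)\,ds=2\beta,\qquad\bar\xi=r(\xi+c(\pi))+\varphi(\bar\psi).
$$

The linearization is

$$
\delta\bar\psi=r\,\delta\psi-\frac\pi\zeta\,\delta\xi,\qquad \delta\bar\xi=r\,\delta\xi+\varphi'\,\delta\bar\psi .
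$$

Its determinant is $r^2$ and its trace is $2r-\pi\varphi'/\zeta$. By (13) and Section 4.4,

$$
0\le\frac{\pi\varphi'}\zeta=\frac{\pi(1-r)f}{\zeta+\Lambda}=\frac{(1-r)^2h}{2\cos\psi-h}<(1-r)^2 .
$$

This also holds for $f=0$, where $\varphi'(0)=0$. The trace has modulus less than $1+r^2$, so both multipliers lie inside the unit circle.

**• Case 2: sticking orbit.** Sticking erases the velocity perturbation, so one multiplier is zero and $\delta\xi=\varphi'\delta\psi$. The distance travelled between two impacts is fixed, which gives

$$
-r\zeta\,\delta\psi+(s_1-\psi)\varphi'\,\delta\psi+\zeta\,\delta\bar\psi=0 .
$$

By (13), the other multiplier is

$$
r-(1+r)\frac{(s_1-\psi)\sin\psi}{\cos\psi-\cos s_1}.
$$

The fraction lies in $(0,1)$, since the sine increases on $[\psi,s_1]$. The multiplier therefore lies in $(-1,r)$.

> **Result 2.** For $0\le f<f_0$, the optimal orbit is locally asymptotically stable in the simplified model.

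## 5 Performance limits

### 5.1 Effect of friction

Let $0\le\hat f<f<1$, and let $(z,\psi)$ be optimal for $f$. Hats denote quantities for $\hat f$. Keep the same impact phase and approach speed by choosing $\hat z=\zeta+\hat a(\psi)\le z$.

Reducing friction decreases the increments of $a$ and increases those of $c$. By (4), $\hat Y_{\hat z,\psi}\ge Y_{z,\psi}$, with strict inequality near $s=\pi/2$. In particular, $\hat F\ge z\ge\hat z$. Equation (10) for $\hat f$ gives

$$
\hat p\ge\hat\rho+\hat W(\hat F)-\hat W(\hat z)\ge\hat\rho>\rho=p .
$$

Moreover, $p\ge\rho(0,0)>0$ for $f<1$. Together with an expansion of (18), this proves the following statement.

> **Result 3.** The maximum $P(r,f)$ is strictly decreasing in $f$ on $[0,1]$, and
> $$P(r,f)=\frac2{\pi R}-\frac fR+\frac{Rf^2}{2\pi}+\mathcal O(f^3).$$
> At a given amplitude and frequency, every motion of an absorber with friction has a lower mean dissipated power than the optimally tuned frictionless absorber.

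### 5.2 Transient and modulated responses of the coupled system

Consider now the full system (1)–(2) with $\epsilon\le1$. Define

$$
C(\tau)=\sqrt{v^2+v'^2},\qquad\mathcal P(C)=C^2P(r,\mu\tilde g/C),\qquad \mathcal P(0)=0 .
$$

By Result 3, $\mathcal P$ is nondecreasing.

**Upper bound.** Suppose that $b$, $G$, $C$ and $|w'|$ are at most $K_0$ on $[0,T]$. Equation (1) reads

$$
v''+v=\epsilon Q,\qquad Q=q_2-\lambda q_1'+G\sin\Omega\tau=\mathcal O(1).
$$

Divide $[0,T]$ into at most $1+\sqrt\epsilon\,T$ blocks of length at most $\epsilon^{-1/2}$. Let $C_j$ be the minimum of $C$ on block $j$. Variation of constants gives $v''=-C_j\sin(\tau+\theta_j)+\mathcal O(\sqrt\epsilon)$ on that block.

If $C_j>0$, then $y=-w'/C_j$ is a motion with $f=(1+\epsilon)\mu\tilde g/C_j$ and $C_j\eta=\mathcal O(\sqrt\epsilon)$. Apply (12) to the complete half cycles of the block and multiply by $C_j^2$. The incomplete half cycles contribute $\mathcal O(1)$. Using Result 3,

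$$
\int_{\text{block}}w'v''\,d\tau\le\int_{\text{block}}\mathcal P(C)\,d\tau+\mathcal O(1).
$$

For $C_j=0$, this estimate is immediate. Summing over the blocks and using (3) gives

$$
\mathcal E(T)\le\epsilon\int_0^T\mathcal P(C(\tau))\,d\tau+K_1\big(\epsilon+\epsilon^{3/2}T\big), \tag{19}
$$

where $K_1$ depends only on $r$, $\lambda$ and $K_0$. On the slow time scale $T=\mathcal O(1/\epsilon)$, the error is $\mathcal O(\sqrt\epsilon)$.

**Attainment.** Fix $C_*>0$ with $\mu\tilde g/C_*<f_0$. Take $b=\beta C_*$ with the optimal $\beta$, and set

$$
G=\lambda C_*+2\mathcal P(C_*)/C_*,\qquad \Omega=1+\epsilon\sigma .
$$

Write $v=C\sin\theta$ and $v'=C\cos\theta$, with $\theta=\Omega\tau+\gamma$. Then

$$
C'=\epsilon Q\cos\theta,\qquad\gamma'=-\epsilon\left(\sigma+\frac{Q\sin\theta}C\right).
$$

Consider the map from $\theta=\pi/2$ to $\theta=3\pi/2$, followed by the reflection symmetry of (1)–(2). Along the optimal orbit, the impact is transversal, as are the beginning and end of any sticking phase. The map is therefore smooth nearby. With $X=(w,w')$, it has the form

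$$
(C,\gamma)\mapsto(C,\gamma)+\epsilon\pi\,U(C,\gamma,X,\epsilon),\qquad X\mapsto S(C,\gamma,X,\epsilon).
$$

At $\epsilon=0$, $S$ is the map of the simplified model. By Section 4.5, it has a smooth branch of hyperbolic attracting fixed points $X(C)$ near $C_*$. Let $d(C)$ be their normalized mean power. Integration over the half cycle gives

$$
U(C,\gamma,X(C),0)=\left(-\frac{\lambda C}2-Cd(C)-\frac G2\sin\gamma,\ \ \Sigma(C)-\sigma-\frac G{2C}\cos\gamma\right),
$$

where $\Sigma(C)$ is the mean of $-q_2\sin\theta/C$.

For $\sigma=\Sigma(C_*)$, this vector field vanishes at $(C_*,-\pi/2)$. Its Jacobian there is triangular, with diagonal entries

$$
e_1=-\frac\lambda2-d-C_*\,\partial_Cd,\qquad e_2=-\frac G{2C_*}.
$$

For $C<C_*$, Results 1 and 3 give $d(C)\le P(r,\mu\tilde g/C)\le d(C_*)$. Hence $\partial_Cd(C_*)\ge0$, and both entries are negative.

The implicit function theorem, applied to $U=0$ and $S=X$, now gives a fixed point for small $\epsilon$. Two of its multipliers are close to those of Section 4.5. The other two are $1+\epsilon\pi e_i+o(\epsilon)$. All four lie inside the unit circle.

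> **Result 4.** The estimate (19) holds for every response of the coupled system within the stated bounds, including free decay and strongly modulated responses. The function $\mathcal P$ cannot be lowered at any $C_*$ with $\mu\tilde g/C_*<f_0$ without losing continuity or validity: for small $\epsilon$, the parameters above give an asymptotically stable 2-IPP orbit with amplitude $C_*+\mathcal O(\epsilon)$ and mean dissipated power $\epsilon\mathcal P(C_*)+\mathcal O(\epsilon^2)$.

### 5.3 Resonant response at finite mass ratio

Let $\lambda=0$, $\Omega=1$ and $G>0$, with arbitrary $\epsilon$, $b$ and $\mu$. Let $V=v'/(1+\epsilon)$ be the velocity of the center of mass, and let $u=q_2'$. Suppose that $|V|\le V_0$ after some time.

While $|u|>V_0$, friction cannot increase $|u|$. At an impact, $u^+=(1+r)V-ru^-$, so

$$
|u^+|-V_0/R\le r\,(|u^-|-V_0/R).
$$

As long as $|u|>V_0/R$, the relative speed is bounded away from zero, and impacts keep occurring. Hence $\limsup|u|\le V_0/R$.

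It follows that $q_1'$ is bounded. By (1), the integrals of $q_1$ over unit intervals are bounded, so $q_1$ is bounded too. Averaging the identity

$$
(v'\sin\tau-q_1\cos\tau)'=\epsilon G\sin^2\tau+\epsilon u\cos\tau
$$

gives $G/2\le2V_0/(\pi R)$. For periodic impact trains, this balance between forcing and impulses is known; see, for example, [12].

To obtain equality, let $\mu=0$, $B=\pi G/4$ and $A=((1+\epsilon)R-\epsilon)B$. Then $A\ge0$ exactly when $\epsilon\le(1-r)/(2r)$. For $t=\tau-\pi/2\in(0,\pi)$, set

$$
u=B,\qquad q_1=\left(A+\tfrac12\epsilon Gt\right)\sin t+\epsilon G\cos t ,
$$

and extend antiperiodically. Equation (1) holds, and $v''=-(A+\epsilon Gt/2)\sin t\le0$. Thus $V$ decreases from $RB$ to $-RB$, and both $q_1$ and $v'$ are continuous at the impacts.

On $(0,\pi)$, one has $w'=(1+\epsilon)(V-B)<0$. At the impacts, $w'^+/w'^-=-(1-R)/(1+R)=-r$. This is therefore a solution for the cavity $2b=-\int_0^\pi w'\,dt$.

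> **Result 5.** For an undamped structure at resonance, every response with any mass ratio, cavity length and friction level satisfies
> $$\limsup_{\tau\to\infty}|V(\tau)|\ge\frac\pi4RG .$$
> For $\epsilon\le(1-r)/(2r)$, equality is attained by a frictionless symmetric 2-IPP orbit.

### 5.4 Discussion

The comparison with and without friction in [1] is made at a fixed cavity length. Result 3 shows that any gain from friction in such a comparison disappears once the cavity is tuned to the operating amplitude.

For $f\ge2/\pi$, equation (16) has no solution with $B>0$, so the SIM of [1] provides no impacting response. Nevertheless, up to $f_0$, a stable 2-IPP orbit with sticking exists and is the most dissipative motion.

The energy balance also adjusts one coefficient of [1]. Equations (16) and (17) give

$$
2D=\frac4\pi B(RB+h)+\frac8{\pi^2}\,h\left(\beta-\frac\pi2B\right).
$$

The slow flow in [1] has $(\pi^4-16)/\pi^4\approx0.836$ in place of $8/\pi^2\approx0.811$.

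Two limitations should be noted. The bound holds for every cavity, but equality is established for the tuned one, and the best motion in a mistuned cavity is not identified. The stability results are local, so less dissipative attractors may coexist with the optimal orbit.

## 6 Conclusion

The analysis of the VI-NES with dry friction has been extended from one family of non-sticking orbits to all motions. A convex storage function gives the exact maximum of the mean dissipated power for every friction level and every $0<r<1$. For $f<f_0$, a stable symmetric 2-IPP orbit attains this maximum. This establishes the optimality of that regime for a tuned cavity, provided that sticking is admitted. At higher friction, impacts bring no benefit.

The maximum decreases strictly with friction and also limits transient and modulated responses of the coupled system. The optimum for a fixed, mistuned cavity and the optimum over a band of excitation frequencies remain to be determined.
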